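\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\hl}{\hat\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\title[Optimal relaxation time]{Optimal relaxation time of anisotropic simple exclusion processes and quantum Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

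\begin{abstract}
We study $N$ excluding particles in an $L\times H$ rectangle which jump to a uniformly chosen site of the row above at rate $q<1$, and of the row below at rate $1/q$. Caputo and Martinelli bounded the relaxation time, uniformly in $L,H,N$, by an unspecified function of $q$. We prove that for all values of the parameters it exceeds the relaxation time of a single particle by at most an absolute additive constant. For $L,H\ge2$ and $q\le2/5$, its maximum over $N$ is exactly $1/q$. For larger $q$ we also find the exact order of the correction to the one--particle value. In particular, for $q\ge1/2$ the best constant in the Caputo--Martinelli theorem is $q/(1-q)^2$ plus a positive term of order $(1-q)^2$. As an application we obtain the asymptotics of the gap of the spin--$S$ XXZ kink chain at the isotropic point, uniformly in the spin, the length and the magnetization.
\end{abstract}
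\maketitle

\section{Introduction}

Ferromagnetic XXZ Hamiltonians with kink boundary fields are unitarily equivalent to generators of reversible asymmetric exclusion processes \cite{Al}. Caputo and Martinelli \cite{CM} used this correspondence to show that the gap of the spin--$S$ chain is of order $S$. Their main theorem is a Poincar\'e inequality for an exclusion process in a rectangle, with a constant that depends only on the asymmetry. Its proof, a recursion on the width modelled on \cite{CCL}, does not say what the constant is. The aim of this paper is to determine it.

\subsection{Setup}
Let $L,H\ge2$ and $\Lambda=\{1,\dots,L\}\times\{1,\dots,H\}$. The sites $(i,h)$, $1\le i\le L$, form the \emph{row} $h$. Given $q\in(0,1)$ and $1\le N\le LH-1$, let $\nu=\nu_N$ be the probability measure
\[
\nu(\alpha)\propto\prod_{(i,h)\in\Lambda}q^{2h\alpha_{(i,h)}}
\]
on the configurations $\alpha\in\{0,1\}^\Lambda$ with $N$ particles. We set
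\[
\e=\log(1/q),\qquad \lambda_H=q+q^{-1}-2\cos(\pi/H).
\]
The letter $k$ denotes a positive \emph{absolute} constant, which may vary from one occurrence to the next. The constants implied by $O(\cdot)$ and $\asymp$ are absolute as well. In particular none of them depends on $q$.

\subsection{The process and main result}
A \emph{bond} $ab$ is a pair of sites, in arbitrary columns, with $b$ one row above $a$. Let $\alpha^{ab}$ be obtained from $\alpha$ by exchanging $\alpha_a$ and $\alpha_b$. The process of \cite{CM} has the generator
\[
\cL f(\alpha)=\frac1L\sum_{ab}q^{\alpha_a-\alpha_b}\big[f(\alpha^{ab})-f(\alpha)\big],
\]
which is self-adjoint in $L^2(\nu)$. Its relaxation times are
\[
\gamma_N(L,H)=\sup_f\frac{\operatorname{Var}_\nu(f)}{\nu(f(-\cL)f)},\qquad
\gamma(L,H)=\max_N\gamma_N(L,H).
\]
Theorem 1.1 of \cite{CM} asserts that $C(q):=\sup_{L,H}\gamma(L,H)$ is finite.

The case $N=1$ is elementary. The height of the particle is a biased random walk with gap $\lambda_H$. A function supported on one row and summing to zero is an eigenfunction of $-\cL$ with eigenvalue $q$, $q+q^{-1}$ or $q^{-1}$, according to the row. Hence
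\[
\gamma_1(L,H)=\max\{1/q,\;1/\lambda_H\}.
\]

\begin{Th}\label{main}
There is an absolute constant $C$ such that, for all $q\in(0,1)$ and $L,H\ge2$,
\begin{equation}\label{additive}
\gamma_1(L,H)\le\gamma(L,H)\le\gamma_1(L,H)+C.
\end{equation}
More precisely, the following holds.
\begin{enumerate}[(i)]
\item If $q\le2/5$, then $\gamma(L,H)=1/q$.
\item If $q\ge2/5$, then $\gamma(L,H)=\max\{1/q,\;1/\lambda_H+\Theta\}$, where
\[
\Theta=\Theta(q,L,H)\asymp\e^2+\min\big\{(\e H)^2,(\e H)^{-1}\big\}.
\]
\item If $q\ge2/5$, then $|\gamma_N(L,H)-\gamma_1(L,H)|\le C$ for every $N$.
\end{enumerate}
\end{Th}

\begin{Cor}\label{best}
One has $C(q)=1/q$ for $q\le2/5$, and
\[
C(q)-\frac{q}{(1-q)^2}\asymp(1-q)^2\qquad\text{for }\ \tfrac12\le q<1.
\]
\end{Cor}

\begin{remark}
For $L=1$, Koma and Nachtergaele \cite{KN} proved that the gap is $\lambda_H$ for every $N$; see also \cite{LL}. Allowing $L=1$ therefore does not change $C(q)$. Their proof rests on a quantum group symmetry which is not available for $L\ge2$. At $q=1$ the identity $\gamma=\gamma_1$ is a case of Aldous' conjecture, proved in \cite{CLR}. By Theorem \ref{main} this identity holds for $q\le2/5$, while for every $q\ge1/2$ and $L\ge2$ it fails when $H$ is large. We do not locate the transition between $2/5$ and $1/2$, and we do not compute the absolute constants.
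\end{remark}

\subsection{Applications}
The generator commutes with the permutations of each row, so the row sums $\omega_h=\sum_i\alpha_{(i,h)}$ form a Markov chain, the \emph{profile process}. We write $\widehat\cL$ for its generator and $\hl_N$ for its gap. When $L=2S$, the operator $-\widehat\cL$ is equivalent, up to a factor, to the spin--$S$ XXZ chain with anisotropy $\Delta=\cosh\e$.

That chain was shown to be gapped by Koma, Nachtergaele and Starr \cite{KNS}, and to have a gap of order $S$ in \cite{CM}. Later work treats the spin--wave limit $S\to\infty$ \cite{MN} and the neighbourhood of the Ising limit $\Delta\to\infty$ \cite{MNSS}. Theorem \ref{xxz} below concerns the isotropic limit $\Delta\to1$, where the gap closes. It identifies the leading term for every $S$, with an error of optimal order.

\subsection{Some ideas for the proof of Theorem \ref{main}}
We do not use a recursion on $L$. We take the discrete gradient of the eigenvalue equation instead. This exhibits $\hl_N$ as the \emph{lowest} eigenvalue of a quadratic form, which describes a marked bond moving among the other particles. Similar devices are the Bochner identity of \cite{BCDP} and, for birth and death chains, the variational formulas and intertwinings of \cite{Chen,CJ}.

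Weighted Schwarz inequalities bound this form from below by a potential which involves only the four rows around the mark. When $q$ is away from $1$, suitable weights make the potential pointwise positive. Near $q=1$ we use weights modelled on G\"artner's discrete Hopf--Cole transform \cite{Ga}. For $L=1$ they would make the potential constant. For $L\ge2$ they leave a remainder of order $\e^2$, as large as the gap itself. The main point is that this remainder has mean zero under every homogeneous product measure, and that the next order cancels by a reflection symmetry. A local replacement bound, in the spirit of the one--block estimate of \cite{GPV}, then reduces its effect to order $\e^4$. A further small tilt of the weights reduces it to order $\e^6$.

The paper proceeds as follows.
\begin{enumerate}[(i)]
\item Section 2 contains the estimates on the profile process.
\item Section 3 derives Theorem \ref{main} and Corollary \ref{best} from them.
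\item Section 4 gives the application to the XXZ chain.
\end{enumerate}

\section{Spectral gap of the profile process}

We use the notation
\begin{gather*}
c=\cosh\e,\qquad s=\sinh\e,\qquad n=L-1,\qquad \ell=n/L\in[\tfrac12,1),\\
\mu_H=2-2\cos(\pi/H),\qquad \cG=\e^2H^{-2}+\e^3H^{-1}+\e^6.
\end{gather*}
Thus $\lambda_H=2c-2+\mu_H$ and $4H^{-2}\le\mu_H\le\pi^2H^{-2}$.

\begin{Th}\label{profile}
There is an absolute constant $\e_0>0$ such that the following holds for all $L,H\ge2$ and all $N$.
\begin{enumerate}[(a)]
\item If $q\le2/5$, then $\hl_N\ge q$. If $2/5\le q\le q_1<1$, then $\hl_N$ is bounded below by a positive constant depending only on $q_1$.
\item If $\e\le\e_0$, then $\lambda_H-k\,\cG\le\hl_N\le(1+k\e^2)\lambda_H$.
\item If $\e\le1$, then $\min_N\hl_N\le\lambda_H-\cG/k$.
\end{enumerate}
\end{Th}

The proof occupies the rest of this section.

\subsection{A quadratic form for the gradient}
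We work with the spins $\si_a=2\alpha_a-1$ and with the scalar product $(\cdot,\cdot)$ of counting measure. For a bond $ab$ and $\beta>0$ put
\[
\partial^\beta_{ab}\psi=\beta^{1/2}\psi_{+-}-\beta^{-1/2}\psi_{-+},\qquad
p^\beta_{ab}=(\partial^\beta_{ab})^*\partial^\beta_{ab}\ge0.
\]
The subscripts give the values of $(\si_a,\si_b)$, so that $\partial^\beta_{ab}\psi$ is a function of the remaining spins. We omit the superscript when $\beta=q$. The off-diagonal entries of $p^\beta_{ab}$ do not depend on $\beta$, whence
\begin{equation}\label{change}
p_{ab}=p^\beta_{ab}+(q-\beta)\one_{+-}+(q^{-1}-\beta^{-1})\one_{-+}.
\end{equation}
Here $\beta$ may also be a positive function of the other spins. The unitary map $f\mapsto\psi=\sqrt\nu f$ transforms $-\cL$ into $\cA=\frac1L\sum_{ab}p_{ab}$.

For $1\le h\le H-1$ let $\Lambda_h=\Lambda\setminus\{(L,h),(L,h+1)\}$. The sets $\Lambda_h$ and $\Lambda_{h+1}$ differ in one site. We identify them by identifying $(L,h+2)\in\Lambda_h$ with $(L,h)\in\Lambda_{h+1}$, and we call this site $y_h$.

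Let $\cV$ be the space of families $\phi=(\phi_1,\dots,\phi_{H-1})$, where $\phi_h$ is a real function on $\{\pm1\}^{\Lambda_h}$ which is invariant under the permutations of each row of $\Lambda_h$. We give it the norm $\|\phi\|^2=\sum_h\|\phi_h\|^2$. It is the direct sum of the subspaces $\cV_N$ of families supported on configurations with $N-1$ plus spins. We write
\[
\av F_h=\sum_\si F(\si)\phi_h(\si)^2.
\]
Inside $\av\cdot_h$, the symbols $x_0,x_1,x_2,x_3$ denote the average spins of the rows $h-1,h,h+1,h+2$ of $\Lambda_h$. These rows have $L,n,n,L$ sites. Define
\begin{equation}\label{Q}
\begin{split}
\cQ(\phi)={}&\sum_{h=1}^{H-1}\Big[\av{2c-s\ell(x_1-x_2)}_h+\frac1L\sum_{ab\subset\Lambda_h}(\phi_h,p_{ab}\phi_h)\Big]\\
&-2\sum_{h=1}^{H-2}(\phi_h,\phi_{h+1}).
\end{split}
\end{equation}
This form does not couple different subspaces $\cV_N$.

\begin{Le}\label{gradient}
$\hl_N=\min\{\cQ(\phi):\phi\in\cV_N,\ \|\phi\|=1\}$.
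\end{Le}

\begin{proof}
Let $\psi$ be a row-symmetric function of $N$--particle configurations. Define $\phi=\partial\psi\in\cV_N$ by $\phi_h=\partial_{ab}\psi$, with $a=(L,h)$ and $b=(L,h+1)$. By symmetry, $\partial_e\psi$ is a relabelled component of $\phi$ for every bond $e$. Let $\phi'\in\cV_N$. Summing over the spins common to $e$ and $ab$, we find
\[
(\phi'_h,\partial_{ab}\,p_e\psi)=
\begin{cases}
2c\,(\phi'_h,\phi_h)& e=ab,\\
(\phi'_h,(c+s\si_{b'})\phi_h)& e=ab',\ b'\ne b,\\
(\phi'_h,(c-s\si_{a'})\phi_h)& e=a'b,\ a'\ne a,\\
-(\phi'_h,\phi_{h+1})& e=bw,\ w\text{ in row }h+2,\\
-(\phi'_h,\phi_{h-1})& e=wa,\ w\text{ in row }h-1,\\
(\phi'_h,p_e\phi_h)& e\subset\Lambda_h.
\end{cases}
\]
For instance, in the second case the sum over $\si_a$ forces $\si_b=\si_{b'}$ and gives the factor $q^{-\si_{b'}}$. In the fourth case the sum over $\si_b$ forces $\si_a=\si_w$ and gives the factor $-1$.

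The second and third cases occur $n$ times each, and the fourth and fifth occur $L$ times each if the row exists. Summing over $e$ and $h$ gives $\partial\cA=\cM\partial$, where $\cM$ is the symmetric operator on $\cV_N$ associated with $\cQ$. The kernel of $\partial$ is spanned by $\sqrt\nu$, so $\hl_N$ is an eigenvalue of $\cM$.

Conversely, $\cQ(|\phi|)\le\cQ(\phi)$, so the lowest eigenvalue of $\cM$ has an eigenvector $\bar\phi\ge0$. For $\psi=-\sqrt\nu\sum_hh\omega_h$, the family $\partial\psi$ is strictly positive on all configurations with $N-1$ plus spins. Hence $\partial^*\bar\phi\ne0$. This vector is orthogonal to $\sqrt\nu$, and it is an eigenvector of $\cA$ with the same eigenvalue as $\bar\phi$.
\end{proof}

\subsection{The case of strong or moderate asymmetry}

\begin{Le}\label{strong}
For $0<\eta<\e$ let $\theta=2(s-\sinh\eta)$ and $\kappa=(\cosh(\e+\eta)-1)/c$. If
\begin{equation}\label{cond}
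\theta\le\min\Big\{\frac45\sinh\eta,\ \frac{3q}2,\ \frac{6q^2\kappa}{(1+2q^2)^2}\Big\},
\end{equation}
then $\hl_N\ge2c-2\cosh\eta$ for all $L,H,N$.
\end{Le}

\begin{proof}
We first eliminate the last sum in \eqref{Q}. This step does not use \eqref{cond}. Since $0\le\kappa\le e^\eta$, the number $\beta=(e^\eta+nq-\ell\kappa)/L$ is positive. Moreover
\begin{multline*}
(e^\eta+nq-\ell\kappa)(e^{-\eta}+n/q-\ell\kappa)\\
=L^2+2nc\kappa-2\ell\kappa(\cosh\eta+nc)+\ell^2\kappa^2\ge L^2.
\end{multline*}
Therefore
\begin{equation}\label{beta}
L\beta-nq=e^\eta-\ell\kappa,\qquad L/\beta-n/q\le e^{-\eta}-\ell\kappa.
\end{equation}
Fix $h\le H-2$ and put $b=(1,h+1)$, $y=y_h$. Then $by$ is a bond of $\Lambda_h$, and $yb$ is a bond of $\Lambda_{h+1}$. Let $G$ take the values $e^{\eta},e^{-\eta},\beta,\beta^{-1}$ when $(\si_b,\si_y)$ equals $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$ respectively. We have
\[
2(\phi_h,\phi_{h+1})\le\av G_h+\av{G^{-1}}_{h+1}.
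\]
By \eqref{change} and \eqref{beta}, as operators,
\[
G-np_{by}\le e^{\eta\si_b}-\ell\kappa\one_{\si_b\ne\si_y},\qquad
G^{-1}-np_{yb}\le e^{-\eta\si_b}-\ell\kappa\one_{\si_b\ne\si_y}.
\]
By row symmetry, $n(\phi_h,p_{by}\phi_h)$ is the contribution to \eqref{Q} of the bonds of $\Lambda_h$ between rows $h+1$ and $h+2$. Likewise $n(\phi_{h+1},p_{yb}\phi_{h+1})$ is that of the bonds of $\Lambda_{h+1}$ between rows $h$ and $h+1$.

Set $u=(1-x_1)/2$, $v=(1+x_2)/2$ and $\Sigma=u(1-u)+v(1-v)$. Averaging over the row of $b$ gives $\av{\one_{\si_b\ne\si_y}}_h\ge\av{v(1-v)}_h$ and $\av{\one_{\si_b\ne\si_y}}_{h+1}\ge\av{u(1-u)}_{h+1}$. We obtain
\begin{multline}\label{tworows}
\cQ(\phi)-(2c-2\cosh\eta)\|\phi\|^2\\
\ge\ell\sum_h\Big[n(\phi_h,p_{ab}\phi_h)+\av{\kappa\Sigma-\theta_L(1-u-v)}_h\Big],
\end{multline}
where $a=(1,h)$, $b=(1,h+1)$ and $\theta_L=\theta-\frac2n\sinh\eta$. At $h=H-1$ we have subtracted a term $e^{-\eta}(1-v)+e^\eta v-\ell\kappa v(1-v)$ which is not actually present. This is allowed, since the term is nonnegative. The same applies at $h=1$, with $u$ in place of $v$.

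If $\theta_L\le0$, that is if $\ell s\le\sinh\eta$, we apply \eqref{tworows} with $\eta$ replaced by $\operatorname{arsinh}(\ell s)\le\eta$. Then $\theta_L$ vanishes and the lemma follows.

Suppose now that $\theta_L>0$. By \eqref{cond}, the ratio $t=\theta_L/\theta$ satisfies $0<t\le1-\frac5{2n}$, so $n\ge3$. Let $\rho=n/(n-1)$ and $\tau=\theta_L/(qn)$. Then
\begin{equation}\label{ttheta}
t\rho^2\le1,\qquad \tau\le\frac32\,t\cdot\frac25(1-t)\le\frac3{20},\qquad
\tilde\theta:=\frac{\theta_L\rho^2}{1-\tau}\le\frac{20}{17}\,\theta.
\end{equation}
Apply \eqref{change} to $p_{ab}$, with $\beta=q(1-\tau)$ if $(\si_{(2,h)},\si_{(2,h+1)})=(+,-)$ and with $\beta=q$ otherwise. After averaging over the two rows we get $n(\phi_h,p_{ab}\phi_h)\ge\av J_h$, where
\begin{align*}
J&=\theta_L(1-u)(1-v)(1-\rho u)(1-\rho v)-\tilde\theta q^{-2}uv(1-u)(1-v)\\
&\ge\theta_L(1-u-v)-\tilde\theta(1-u)(1-v)\Big[u\Big(1+\frac v{2q^2}\Big)+v\Big(1+\frac u{2q^2}\Big)\Big]\\
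&\ge\theta_L(1-u-v)-\tilde\theta\,\frac{(1+2q^2)^2}{8q^2}\,\Sigma.
\end{align*}
The last step uses $(1-v)(2q^2+v)\le(1+2q^2)^2/4$, and the same for $u$. By \eqref{cond} and \eqref{ttheta}, $J\ge\theta_L(1-u-v)-\kappa\Sigma$. The right side of \eqref{tworows} is thus nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}(a)]
For $q\le2/5$ choose $\cosh\eta=1/(2q)$, so that $2c-2\cosh\eta=q$. Then $\sinh\eta\ge3/4$ and
\begin{gather*}
\frac\theta q=\frac4{1+\sqrt{1-4q^2}}-1\le\frac32,\\
q\kappa=\frac12+\frac{1-q^2}{1+q^2}\,\frac{\sqrt{1-4q^2}}2-\frac{2q^2}{1+q^2}\ge\frac{64}{145}.
\end{gather*}
Hence $\theta\le\frac35\le\frac45\sinh\eta$. Also $6q\kappa/(1+2q^2)^2\ge6\cdot\frac{64}{145}\cdot(\frac{25}{33})^2>\frac32$. This verifies \eqref{cond}.

For $q\in[2/5,q_1]$, at $\eta=\e$ the left side of \eqref{cond} vanishes and the right side is bounded away from zero. By uniform continuity we can take $\eta=\e-\delta$, with $\delta>0$ depending only on $q_1$.
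\end{proof}

\subsection{Technical bounds}
In this subsection and the next, $\e\le\e_0$ with $\e_0$ small, and $\zeta\in[0,\e^2]$ is a parameter. For $1\le h\le H-2$ define, on $\{\pm1\}^{\Lambda_h}=\{\pm1\}^{\Lambda_{h+1}}$,
\[
Y_h=\frac1{2L}\sum_{i=1}^n\big(2\si_{y_h}-\si_{(i,h)}-\si_{(i,h+2)}\big),\qquad
X_h=\e Y_h+\frac\zeta n\sum_{i=1}^n\si_{(i,h+1)}.
\]
For a bond $ab\subset\Lambda_h$ let $\e_{ab}=\ell\e$ if it joins the rows $h-1,h$ or the rows $h+1,h+2$, and let $\e_{ab}=\e$ otherwise. Given $\phi\in\cV$, set
\[
m_h=\|\phi_h\|^2,\qquad \cE_h=\frac1L\sum_{ab\subset\Lambda_h}\big(\phi_h,p_{ab}^{\exp(-\e_{ab})}\phi_h\big).
\]
Using \eqref{change} and completing squares, we get the identity
\begin{equation}\label{squares}
\cQ(\phi)=\sum_{h=1}^{H-1}\big[\cE_h+\av{U^++U^-}_h\big]+\sum_{h=1}^{H-2}\big\|e^{X_h/2}\phi_h-e^{-X_h/2}\phi_{h+1}\big\|^2.
\end{equation}
Here
\begin{align*}
U^+&=c-\tfrac{s\ell}2(x_1-x_2)+\one_{h\le H-2}\big[A(1-x_2x_3)-B(x_2-x_3)-e^{X_h}\big],\\
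U^-&=c-\tfrac{s\ell}2(x_1-x_2)+\one_{h\ge2}\big[A(1-x_0x_1)-B(x_0-x_1)-e^{-X_{h-1}}\big],
\end{align*}
and, because $n(1-\ell)=\ell$ and $n(1-\ell^j)\le j$,
\begin{equation}\label{AB}
\begin{aligned}
A&=\tfrac n2(c-\cosh\ell\e)=\tfrac14\ell(1+\ell)\e^2+O(\e^4),\\
B&=\tfrac n2(s-\sinh\ell\e)=\tfrac12\ell\e+O(\e^3).
\end{aligned}
\end{equation}

We now fix $h$ and drop it from the notation when convenient. The \emph{window} is the part of $\Lambda_h$ in the rows $h-1,\dots,h+2$. Put
\[
d=\max_{a,b\text{ in the window}}\av{1-\si_a\si_b}\le2m,\qquad r=\sqrt{d\,\cE}.
\]
We say that $h$ is in the \emph{bulk} if $2\le h\le H-2$. In that case let $F\mapsto F^\star$ be the operation which reverses the order of the four rows and flips all their spins. Note that $X_h^\star=-X_{h-1}$ and $(U^+)^\star=U^-$. We write $\si_I=\prod_{a\in I}\si_a$.

\begin{Le}\label{replace}
If $I,I'$ are subsets of the window with $|I|=|I'|\le3$, then
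\begin{equation}\label{R0}
\av{\si_I-\si_{I'}}=O(r+\e d).
\end{equation}
Let $h$ be in the bulk, and let $P=\sum_{|I|\le3}P_I\si_I$ be a polynomial in the spins of the window with $\sum|P_I|=O(1)$.
\begin{enumerate}[(i)]
\item If $P$ is odd, then $\av{P+P^\star}=O(r+\e d)$. If $P$ is even, then $\av{P-P^\star}=O(r+\e d)$.
\item If $P$ contains only terms with $|I|=2$ and $\sum P_I=0$, then $\av{P+P^\star}=O(r+\e^2d)$.
\end{enumerate}
\end{Le}

\begin{proof}
Let $ab$ be a bond in the window and $\beta=e^{-\e_{ab}}$. There are at least $n^2\ge L/2$ bonds between two consecutive rows, so row symmetry gives $\|\partial^\beta_{ab}\phi_h\|^2\le2\cE$. If $|F|\le1$ and $F$ does not depend on $\si_a,\si_b$, then
\[
\big\langle F\,[\cosh\e_{ab}\,(\si_a-\si_b)-\sinh\e_{ab}\,(1-\si_a\si_b)]\big\rangle
=2\sum F\,\big(\beta\phi_{+-}^2-\beta^{-1}\phi_{-+}^2\big),
\]
where the sum runs over the other spins. Factoring the difference of squares and applying the Schwarz inequality gives
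\begin{equation}\label{R}
\av{F(\si_a-\si_b)}=\tanh\e_{ab}\,\av{F(1-\si_a\si_b)}+O(r).
\end{equation}
Any transposition of two sites of the window is a product of at most five transpositions along its bonds. So $I$ can be turned into $I'$ by a bounded number of moves of one element along a bond to a site outside the current set. Each move is covered by \eqref{R}, and \eqref{R0} follows. Statement (i) is immediate from \eqref{R0}.

For (ii), assign to the sites of the four rows, from bottom to top, the numbers
\[
t_a=\e(\tfrac12+\ell),\quad \tfrac\e2,\quad -\tfrac\e2,\quad -\e(\tfrac12+\ell).
\]
Then $\tanh\e_{ab}=t_a-t_b+O(\e^3)$. By \eqref{R0} there is $W_1$, with $|W_1|\le d$, such that $\av{\si_w(1-\si_a\si_b)}=W_1+O(r+\e d)$ for all distinct $w,a,b$. For a bond $ab$ and a third site $w$, \eqref{R} now gives
\[
\av{\si_w(\si_a-\si_b)}=(t_a-t_b)W_1+O(r+\e^2d).
\]
Moving pairs as before, we find $W_0$ such that for all distinct $a,b$
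\[
\av{\si_a\si_b}=W_0+(t_a+t_b)W_1+O(r+\e^2d).
\]
In $\av{P+P^\star}$ the terms containing $W_0$ cancel because $\sum P_I=0$. Those containing $W_1$ cancel because the reflection changes the sign of $t_a$.
\end{proof}

Define $z_h^\pm\ge0$ by
\begin{gather*}
(z_h^+)^2=\av{e^{X_h}}_h,\qquad (z_{h+1}^-)^2=\av{e^{-X_h}}_{h+1}\qquad(1\le h\le H-2),\\
(z_1^-)^2=\av{U^-}_1,\qquad (z_{H-1}^+)^2=\av{U^+}_{H-1}.
\end{gather*}
All the integrands are $1+O(\e)$, so $z_h^\pm\ge\frac12\sqrt{m_h}$.

\begin{Le}\label{expand}
For every $h$,
\begin{equation}\label{zm}
z^\pm=\sqrt m+O\big(\e\sqrt\cE+\e^2\sqrt m\big).
\end{equation}
Moreover $\av{U^+}=O(\e^2m)$ if $h\le H-2$, and $\av{U^-}=O(\e^2m)$ if $h\ge2$. In the bulk,
\begin{align}
\av{U^++U^-}&=(2c-2)m+\zeta\e d+O\big(\e^2r+\e^4d+\zeta^2m\big),\label{bulkU}\\
z^+-z^-&=O\big(\e\sqrt\cE+(\e^3+\zeta)\sqrt m\big).\label{bulkz}
\end{align}
\end{Le}

\begin{proof}
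Let $h\le H-2$ and $Y=Y_h$. We have $|Y|\le2$ and $\av{|Y|}\le d$. By row symmetry, $\av Y=\frac\ell2\av{x_3-x_1}$. Since $\zeta\le\e^2$,
\begin{equation}\label{taylor}
e^{X_h}=1+\e Y+\frac{\e^2}2Y^2+\frac{\e^3}6Y^3+\zeta x_2+\zeta\e x_2Y+O\big(\e^4|Y|+\zeta^2\big).
\end{equation}
By \eqref{R0}, both $\av Y$ and $\av{x_1-x_2}$ are $O(r+\e d)$. Hence $(z^+)^2=m+O(\e r+\e^2m)$, also for $h=H-1$. The same holds for $z^-$, and \eqref{zm} follows.

Insert \eqref{AB} and \eqref{taylor} into $\av{U^+}$. The terms of first order in $\e$ add up to
\[
-\tfrac12\ell\e\,\av{(x_1-x_2)+(x_2-x_3)+(x_3-x_1)}=0.
\]
What remains is
\begin{equation}\label{Uplus}
\av{U^+}=(c-1)m+\av{\e^2P_2+\e^3P_3-\zeta x_2-\zeta\e x_2Y}+O(\e^4d+\zeta^2m).
\end{equation}
Here $P_3$ is an odd polynomial of the kind allowed in Lemma \ref{replace}, and
\[
P_2=\tfrac14\ell(1+\ell)(1-x_2x_3)-\tfrac12Y^2.
\]
In particular $\av{U^+}=O(\e^2m)$. The same computation applies to $U^-$.

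Now let $h$ be in the bulk. After reduction by $\si_a^2=1$, the constant term of $Y^2$ is $\ell^2+2n/(2L)^2=\frac12\ell(1+\ell)$. So $P_2$ contains only monomials of degree two. Its coefficients sum to zero, because $P_2$ vanishes when all spins are $+1$. The polynomial $x_2Y$ has the same two properties, as $x_2$ and $Y$ involve disjoint sets of sites. Adding \eqref{Uplus} to its counterpart for $U^-=(U^+)^\star$ and using Lemma \ref{replace}, we get
\[
\av{U^++U^-}=(2c-2)m+\zeta\av{x_1-x_2}+O(\e^2r+\e^4d+\zeta^2m).
\]
By \eqref{R} and \eqref{R0},
\[
\av{x_1-x_2}=\tanh\e\,\av{1-x_1x_2}+O(r)=\e d+O(r+\e^2d).
\]
This proves \eqref{bulkU}. Similarly,
\begin{align*}
\av{Y-Y^\star}&=\tfrac\ell2\av{(x_0-x_1)-(x_2-x_3)}\\
&=\tfrac\ell2\tanh(\ell\e)\av{x_2x_3-x_0x_1}+O(r)=O(r+\e^2d),
\end{align*}
while $\av{Y^2-(Y^2)^\star}=O(r+\e d)$ by Lemma \ref{replace}(i). Thus \eqref{taylor} gives $(z^+)^2-(z^-)^2=O(\e r+(\e^3+\zeta)m)$. Since $z^++z^-\ge\sqrt m$, this proves \eqref{bulkz}.
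\end{proof}

\subsection{The case of weak asymmetry}

\begin{proof}[Proof of Theorem \ref{profile}(b)]
Let $\|\phi\|=1$, and put $E=\sum_h\cE_h$ and
\[
T=(z_1^-)^2+\sum_{h=1}^{H-2}(z_h^+-z_{h+1}^-)^2+(z_{H-1}^+)^2.
\]
Note that $m_1+m_{H-1}\le4T$. By the triangle inequality, the $h$-th square in \eqref{squares} is at least $(z_h^+-z_{h+1}^-)^2$. Lemma \ref{expand} then gives
\begin{equation}\label{global}
\begin{split}
\cQ(\phi)\ge{}&2c-2+E+T+O(\e^2T+\zeta^2)\\
&+\sum_{h=2}^{H-2}\big[\zeta\e d_h+O(\e^2r_h+\e^4d_h)\big].
\end{split}
\end{equation}
There is equality in \eqref{global} if each $\phi_{h+1}$ is a positive multiple of $e^{X_h}\phi_h$.

Put $z_h=z_h^+$ for $0<h<H$ and $z_0=z_H=0$, and let $\|\nabla z\|^2=\sum_{h=0}^{H-1}(z_{h+1}-z_h)^2$. Then $|\,\|\nabla z\|-\sqrt T\,|\le\|z^+-z^-\|$. We estimate the last norm by \eqref{bulkz} in the bulk and by \eqref{zm} at $h=1,H-1$, and we estimate $\|z\|$ by \eqref{zm}. The result is
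\begin{equation}\label{norms}
\begin{aligned}
\|\nabla z\|&=\sqrt T+O\big(\e\sqrt E+\e^3+\zeta+\e^2\sqrt T\big),\\
\|z\|&=1+O\big(\e\sqrt E+\e^2\big).
\end{aligned}
\end{equation}
Recall also that $\|\nabla z\|^2\ge\mu_H\|z\|^2$, with equality when $z_h$ is proportional to $\sin(\pi h/H)$.

\emph{Lower bound.} Since $r_h=\sqrt{d_h\cE_h}$, the error in the $h$-th bracket of \eqref{global} is at most $\frac12\cE_h+k_0\e^4d_h$, for an absolute constant $k_0$ which does not depend on $\zeta$. We choose $\zeta=k_0\e^3$, which is allowed if $\e_0\le1/k_0$. With $T'=T+E/2$ we obtain
\[
\cQ(\phi)\ge2c-2+(1-k\e^2)T'-k\e^6.
\]
On the other hand, \eqref{norms} and the Schwarz inequality give
\[
(1-k\e^2)\sqrt{\mu_H}-k\e^3\le(1+k\e^2)\sqrt T+k\e\sqrt E\le(1+O(\e^2))\sqrt{T'}.
\]
Hence $\sqrt{T'}\ge\sqrt{\mu_H}-k(\e^2\sqrt{\mu_H}+\e^3)$, and
\[
T'\ge2\sqrt{\mu_HT'}-\mu_H\ge\mu_H-k\big(\e^2\mu_H+\e^3\sqrt{\mu_H}\big).
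\]
Therefore $\cQ(\phi)\ge\lambda_H-k\,\cG$, and Lemma \ref{gradient} gives the lower bound.

\emph{Upper bound.} Take $\zeta=0$. For $\xi\in\mathbb R$ define
\begin{equation}\label{g}
g_h=\exp\Big(\frac12\sum_{a\in\Lambda_h}\chi_a\si_a\Big),\qquad
\chi_{(i,j)}=\xi-\e j+\frac\e L\big(\one_{j>h+1}-\one_{j<h}\big).
\end{equation}
On every bond of $\Lambda_h$ we have $\chi_a-\chi_b=\e_{ab}$, so $p_{ab}^{\exp(-\e_{ab})}g_h=0$. When $h$ is replaced by $h+1$, the field increases by $2\ell\e$ at $y_h$, decreases by $\e/L$ at the other $2n$ sites that appear in $Y_h$, and is unchanged elsewhere. Thus $g_{h+1}=e^{X_h}g_h$.

Let $\phi_h$ be a positive multiple of the restriction of $g_h$ to the configurations with $N-1$ plus spins. Choose the multiples so that $z_h\propto\sin(\pi h/H)$ and $\|\phi\|=1$. Then $E=0$ and equality holds in \eqref{global}. By \eqref{norms}, $\sqrt T\le(1+k\e^2)\sqrt{\mu_H}+k\e^3$. Since $\sum_hd_h\le2$,
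\[
\hl_N\le\cQ(\phi)\le\lambda_H+k(\e^4+\e^2\mu_H)\le(1+k\e^2)\lambda_H.\qedhere
\]
\end{proof}

\subsection{Optimality of the error term}
The spin--wave picture of \cite{KNS} suggests that the interface attracts the excitation. To measure this effect we test $\cQ$ on the unrestricted product functions \eqref{g}, and average over the position $\xi$ of the interface.

\begin{proof}[Proof of Theorem \ref{profile}(c)]
Fix $2\le K\le H$. Let $z_h=\sqrt{2/K}\sin(\pi h/K)$ for $0\le h\le K$, and $z_h=0$ for $h>K$. Set $\phi_h=z_hg_h/\|g_h\|$. By Lemma \ref{gradient}, $\min_N\hl_N\le\cQ(\phi)$ for every $\xi$.

Write $f(x)=\cosh^{-2}x$ and, for $t>0$,
\begin{align*}
F_t(x)&=\frac1{\cosh(x+t/2)\cosh(x-t/2)}=\frac{f(x)}{1+\sinh^2(t/2)f(x)},\\
G_t(x)&=\log\frac{\cosh(x+t/2)\cosh(x-t/2)}{\cosh^2x}=\log\big(1+\sinh^2(t/2)f(x)\big).
\end{align*}
The function $F_t\sinh t$ is a first difference of $\tanh$, and $G_t$ is a second difference of $\log\cosh$. Hence $\int_{\mathbb R}F_t=2t/\sinh t$ and $\int_{\mathbb R}G_t=t^2/2$.

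Under the normalized weight $g_h^2$ the spins are independent, with means $\tanh\chi_a$. Moreover
\[
\frac{(g_h,p_{ab}g_h)}{\|g_h\|^2}=\frac{\sinh^2\frac12(\chi_a-\chi_b-\e)}{\cosh\chi_a\cosh\chi_b}.
\]
A site with fields $\chi,\chi'$ in $g_h,g_{h+1}$ contributes the factor $\cosh\frac{\chi+\chi'}2/\sqrt{\cosh\chi\cosh\chi'}$ to their normalized scalar product. With $\e'=\frac12(1+\ell)\e$, define
\begin{align*}
V(x)&=-\ell s^2F_\e(x)+n\sinh^2\Big(\frac\e{2L}\Big)\sum_\pm F_{\ell\e}(x\pm\e'),\\
Z(x)&=G_{2\ell\e}(x)+n\sum_\pm G_{\e/L}(x\pm\e'),
\end{align*}
and put $\xi_h=\xi-\e(h+\frac12)$. The $h$-th bracket in \eqref{Q} is then at most $(2c+V(\xi_h))z_h^2$, with equality in the bulk. Also $(\phi_h,\phi_{h+1})=z_hz_{h+1}\exp(-\frac12Z(\xi_h-\frac\e2))$. Using $e^{-x}\ge1-x$ and $\sum_hz_hz_{h+1}=1-\mu_K/2$, we get $\cQ(\phi)\le\lambda_K-\Phi(\xi)$, where
\[
\Phi(\xi)=-\sum_hV(\xi_h)z_h^2-\sum_hZ(\xi_h-\tfrac\e2)z_hz_{h+1}.
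\]
We have $\int Z=\ell(1+\ell)\e^2$ and
\[
\int V=-2\ell s\e+4n\sinh^2\Big(\frac\e{2L}\Big)\frac{\ell\e}{\sinh\ell\e}\le-2\ell s\e+\ell(1-\ell)\e^2.
\]
The inequality holds because $4\sinh^2(x/2)\le x\sinh x$, the ratio $\sinh x/x$ is increasing, and $\e/L\le\ell\e$. It follows that
\begin{equation}\label{integral}
\int\Phi(\xi)\,d\xi\ge2\ell\e(s-\e)+\tfrac12\ell(1+\ell)\e^2\mu_K\ge\tfrac16\e^2(\e^2+\mu_K).
\end{equation}

Next we bound the tails of $\Phi$. Uniformly in $x$ and $t\le2$, we have $F_t=f\,(1+O(t^2))$, $G_t=\frac14t^2f\,(1+O(t^2))$ and $\sum_\pm f(x\pm t)=2f(x)(1+O(t^2))$. So both $-V$ and $Z$ equal $\frac12\ell(1+\ell)\e^2f+O(\e^4f)$, and
\[
V(x)+\tfrac12\sum_\pm Z(x\pm\tfrac\e2)=O(\e^4f(x)).
\]
Writing $2z_hz_{h+1}=z_h^2+z_{h+1}^2-(z_{h+1}-z_h)^2$, we deduce
\[
|\Phi(\xi)|\le k\e^2(\e^2+\mu_K)\exp\big(-2\operatorname{dist}(\xi,[0,\e K])\big).
\]
Thus an interval of length $\e K+k$ carries at least half of the lower bound in \eqref{integral}. Some $\xi$ therefore satisfies $\Phi(\xi)\ge\e^2(\e^2+K^{-2})/(k(1+\e K))$. Consequently, for an absolute constant $\delta\in(0,1)$,
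\[
\min_N\hl_N\le\lambda_K-\delta\big(\e^2K^{-2}+\e^3K^{-1}\big),\qquad 2\le K\le H.
\]
Let $K_0=\lceil2\pi^2/(\delta\e^3)\rceil$. If $H\le K_0$, take $K=H$ and note that $\e^6\le k\e^3/H$. If $H>K_0$, take $K=K_0$. In that case $\lambda_K-\lambda_H\le\pi^2K^{-2}\le\frac12\delta\e^3/K$ and $\cG\le k\e^3/K$. In both cases (c) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to account for the functions which are not row-symmetric. This is done by the next proposition, which we prove at the end of the section.

\begin{Pro}\label{reduce}
For all $q\in(0,1)$ and $L,H\ge2$,
\[
\gamma(L,H)=\max\big\{1/q,\ 1/\min\nolimits_N\hl_N\big\}.
\]
\end{Pro}

Part (i) of Theorem \ref{main} follows from Proposition \ref{reduce} and Theorem \ref{profile}(a).

Let $q\ge2/5$, so that $\e<1$. Then $\lambda_H\asymp\e^2+H^{-2}$ and $\cG\le k\e^2\lambda_H$. After decreasing $\e_0$, Theorem \ref{profile}(b) gives $\hl_N\ge\lambda_H/2$ for $\e\le\e_0$. For $\e\ge\e_0$ both $\lambda_H$ and $\cG$ are of order one, and $\hl_N\ge1/k$ by Theorem \ref{profile}(a). Together with parts (b) and (c) of that theorem, this shows that for all $q\ge2/5$
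\begin{equation}\label{twosided}
\min_N\hl_N\asymp\lambda_H,\qquad \lambda_H-\min_N\hl_N\asymp\cG.
\end{equation}
Hence
\[
\Theta:=\frac1{\min_N\hl_N}-\frac1{\lambda_H}\asymp\frac{(\e H)^2+(\e H)^3+\e^2(\e H)^4}{(1+\e H)^4}.
\]
The right side is of order $(\e H)^2$ if $\e H\le1$, and of order $(\e H)^{-1}+\e^2$ otherwise. This proves (ii). Since $\Theta\le k$, we also obtain \eqref{additive}.

For (iii) only a lower bound on $\gamma_N$ is needed. If $\e\le\e_0$, Theorem \ref{profile}(b) gives
\[
\gamma_N\ge1/\hl_N\ge(1-k\e^2)/\lambda_H\ge1/\lambda_H-k,
\]
while $\gamma_1\le1/\lambda_H+5/2$. If $\e\ge\e_0$, then $\gamma_1\le k$ and there is nothing to prove.\qed

\begin{proof}[Proof of Corollary \ref{best}]
The first statement is Theorem \ref{main}(i). For $q\ge1/2$ we have $1/(2c-2)=q/(1-q)^2\ge1/q$ and $\e\asymp1-q$. The lower bound follows by letting $H\to\infty$ in Theorem \ref{main}(ii). For $\e$ below an absolute constant, Theorem \ref{profile}(b) gives
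\[
\hl_N\ge2c-2+4H^{-2}-k\,\cG\ge2c-2-O(\e^6),
\]
and the upper bound follows from Proposition \ref{reduce}. For the remaining values of $\e$ it follows from \eqref{additive}.
\end{proof}

\subsection{Proof of Proposition \ref{reduce}}
Since $\gamma\ge\gamma_1\ge1/q$, it suffices to show that $\cA\ge q$ on the orthogonal complement of the row-symmetric functions. Let $\Pi_h$ be the average over the permutations of row $h$. These projections commute with each other and with $\cA$, so we need only consider $\psi$ with $\Pi_h\psi=0$ for some $h$. Reflecting $\Lambda$ and exchanging particles with holes if necessary, we may assume $h<H$.

Let $\psi_{i,j}$ be the component of $\psi$ with $\omega_h=i$ and $\omega_{h+1}=j$. It vanishes unless $1\le i\le L-1$. Let $D$ be the total spin lowering operator of a row. Keeping only the bonds between rows $h$ and $h+1$, we have
\begin{align*}
L(\psi,\cA\psi)\ge{}&\sum_{i,j}\big[qi(L-j)+q^{-1}(L-i)j\big]\|\psi_{i,j}\|^2\\
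&-2\sum_{i,j}\big(\psi_{i-1,j+1},(D\otimes D^*)\psi_{i,j}\big).
\end{align*}
On the states of a row with $i$ particles and total spin $\frac L2-t$, one has $D^*D=(i-t)(L-i+1-t)$. The value $t=0$ corresponds to the symmetric functions, so $t\ge1$ in row $h$. Therefore
\begin{align*}
2\big|\big(\psi_{i-1,j+1},&(D\otimes D^*)\psi_{i,j}\big)\big|\\
&\le2\sqrt{(i-1)(L-i)(j+1)(L-j)}\;\|\psi_{i,j}\|\,\|\psi_{i-1,j+1}\|\\
&\le q(i-1)(L-j)\|\psi_{i,j}\|^2+q^{-1}(L-i)(j+1)\|\psi_{i-1,j+1}\|^2.
\end{align*}
Summing over $i,j$ we conclude that
\[
L(\psi,\cA\psi)\ge\sum_{i,j}\big[q(L-j)+q^{-1}j\big]\|\psi_{i,j}\|^2\ge qL\|\psi\|^2,
\]
as required.\qed

\section{Quantum XXZ Hamiltonian}

For $S\in\frac12\mathbb N$ and $\Delta=\cosh\e>1$, the kink Hamiltonian on $(\mathbb C^{2S+1})^{\otimes H}$ is
\begin{multline*}
\cH^{(S)}=\sum_{h=1}^{H-1}\Big[S^2-\Delta^{-1}\big(S^1_hS^1_{h+1}+S^2_hS^2_{h+1}\big)-S^3_hS^3_{h+1}\\
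+S\sqrt{1-\Delta^{-2}}\,\big(S^3_{h+1}-S^3_h\big)\Big].
\end{multline*}
By \cite[Lemma 4.2]{CM}, its restriction to the sector $\sum_hS^3_h=M$ is unitarily equivalent to $-\frac S\Delta\widehat\cL$, with $L=2S$ and $N=SH+M$. For $|M|<SH$, the gap in this sector is therefore $\gap_M=\frac S\Delta\hl_N$, and $\gap(\cH^{(S)})=\min_M\gap_M$. The gap in the one--magnon sector is
\[
\Gamma=\frac S\Delta\lambda_H=2S\big(1-\Delta^{-1}\cos(\pi/H)\big).
\]

\begin{Th}\label{xxz}
Let $S\ge1$, $H\ge2$ and $1<\Delta\le29/20$. Then, with absolute constants,
\[
\gap_M=\Gamma\,\big(1+O(\Delta-1)\big)\qquad\text{for all }|M|<SH,
\]
and
\[
\Gamma-\gap(\cH^{(S)})\asymp S\Big[\frac{\Delta-1}{H^2}+\frac{(\Delta-1)^{3/2}}H+(\Delta-1)^3\Big].
\]
\end{Th}

\begin{proof}
The range of $\Delta$ corresponds to $q\ge2/5$, and there $\Delta-1\asymp\e^2$. The second statement is \eqref{twosided}. For $\e\le\e_0$ the first statement follows from Theorem \ref{profile}(b). For $\e\ge\e_0$ it only requires $\hl_N\le k$. To see this, use Lemma \ref{gradient} with $\phi_h=0$ for $h>1$, and with $\phi_1$ proportional to $\prod_{(i,j)\in\Lambda_1}q^{j\si_{(i,j)}/2}$ on the configurations with $N-1$ plus spins. All the operators $p_{ab}$ annihilate $\phi_1$, so $\hl_N\le2c+2s\le5$.
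\end{proof}

For $S=\frac12$ one has $\gap_M=\Gamma$ exactly \cite{KN}. Theorem \ref{xxz} shows that for higher spin this formula remains correct, as $H\to\infty$, up to a relative error of order $(\Delta-1)^2$ in $\gap(\cH^{(S)})$.

\begin{thebibliography}{99}
\bibitem{Al} F.~C. Alcaraz, \emph{Exact steady states of asymmetric diffusion and two-species annihilation with back reaction from the ground state of quantum spin models}, Internat. J. Modern Phys. B \textbf{8} (1994).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, \emph{Spectral gap estimates for interacting particle systems via a Bochner-type identity}, J. Funct. Anal. \textbf{232} (2006); arXiv:math/0505533.
\bibitem{CLR} P. Caputo, T.~M. Liggett, T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010).
\bibitem{CM} P. Caputo, F. Martinelli, \emph{Relaxation time of anisotropic simple exclusion processes and quantum Heisenberg models}, Ann. Appl. Probab. \textbf{13} (2003), 691--721.
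\bibitem{CCL} E. Carlen, M.~C. Carvalho, M. Loss, \emph{Determination of the spectral gap for Kac's master equation and related stochastic evolution}, Acta Math. \textbf{191} (2003).
\bibitem{CJ} D. Chafa\"\i, A. Joulin, \emph{Intertwining and commutation relations for birth-death processes}, Bernoulli \textbf{19} (2013); arXiv:1011.2331.
\bibitem{Chen} M.-F. Chen, \emph{Estimation of spectral gap for Markov chains}, Acta Math. Sinica (N.S.) \textbf{12} (1996).
\bibitem{Ga} J. G\"artner, \emph{Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes}, Stochastic Process. Appl. \textbf{27} (1988).
\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou, S.~R.~S. Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. \textbf{118} (1988).
\bibitem{KN} T. Koma, B. Nachtergaele, \emph{The spectral gap of the ferromagnetic XXZ chain}, Lett. Math. Phys. \textbf{40} (1997); arXiv:cond-mat/9512120.
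\bibitem{KNS} T. Koma, B. Nachtergaele, S. Starr, \emph{The spectral gap for the ferromagnetic spin-$J$ XXZ chain}, Adv. Theor. Math. Phys. \textbf{5} (2001); arXiv:math-ph/0110017.
\bibitem{LL} C. Labb\'e, H. Lacoin, \emph{Mixing time and cutoff for the weakly asymmetric simple exclusion process}, arXiv:1805.12213.
\bibitem{MN} T. Michoel, B. Nachtergaele, \emph{The large-spin asymptotics of the ferromagnetic XXZ chain}, arXiv:math-ph/0307051.
\bibitem{MNSS} J. Mulherkar, B. Nachtergaele, R. Sims, S. Starr, \emph{Isolated eigenvalues of the ferromagnetic spin-$J$ XXZ chain with kink boundary conditions}, arXiv:0709.1733.
\end{thebibliography}
\end{document}
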